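\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\Tr{\mathrm{Tr}\,}
\def\tr{\mathrm{tr}\,}
\def\re{\mathrm{Re}\,}
\def\E{{\cal E}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Exact dimensional reduction of the continuum QCD fermion determinant at finite temperature and chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The zeta-regularised quark determinant at finite temperature and chemical potential is reduced rigorously to three dimensions, without a lattice, for every smooth gauge field on the four-torus. It is the product of an explicit local factor, a Dirac sea factor, and two Fredholm determinants of a trace class operator on spatial spinor fields. The last three factors are built from one effective Hamiltonian, which solves a Riccati equation. A bound on the quasi-energies that is uniform in the temperature gives the low temperature form of the determinant with an explicit error. For periodic gauge fields, the spectrum of the reduced matrix of Wilson fermions is shown to converge to the continuum one. An example with no quasi-energies shows that the sea factor cannot in general be obtained by summing over them.
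\end{abstract}

\maketitle

The properties of cold, dense quark matter remain largely out of reach of first-principles calculation. In the Euclidean functional integral the quark chemical potential $\mu$ enters only through the fermion determinant, which it makes complex. Even the fact that nothing happens at zero temperature until $\mu$ is about a third of the nucleon mass, the ``Silver Blaze'' property, is only partly understood in this language \cite{Cohen,Cohen26}. What is understood rests on writing the determinant in terms of quark quasi-energies. Cohen did this formally for the ratio $\det D_A(\mu)/\det D_A(0)$, where $D_A(\mu)$ is the Dirac operator in the gauge field $A$. Adams \cite{Adams} pointed out that the integral over $A$ also requires the factors which cancel in the ratio. Using a formula for ordinary differential operators \cite{BFK91}, he obtained
\begin{equation}
\det D_A(\mu)=C\,e^{-\beta\mu N/2}\det\big(1+e^{\beta\mu}\,{\cal U}_A(\beta)\big).
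\label{adams}
\end{equation}
Here $\beta$ is the inverse temperature, ${\cal U}_A(\beta)$ is the Euclidean evolution operator of the Dirac Hamiltonian, $N$ is the dimension of the space of spatial spinor fields, and $C$ depends on choices made in the regularisation. Equation (\ref{adams}) is rigorous when space is a lattice. In the continuum it is formal: $N$ is infinite, and ${\cal U}_A(\beta)$ is unbounded even for $A=0$.

Reduction formulae have been developed much further on the lattice, for staggered \cite{Gibbs} and Wilson \cite{DG,NN,AW} fermions, and have been applied to low temperatures and canonical ensembles (see \cite{Nagata} for a review). These are identities between finite matrices, as is the discrete Gelfand--Yaglom formula of \cite{Ossipov}. The continuum results known to us treat ratios of determinants \cite{Forman}, bounded operator-valued coefficients \cite{Carey}, or time-independent coefficients \cite{MM,Lee}. The gluing formula of \cite{BFK92} allows time dependence, but it leaves a four-dimensional Dirichlet determinant to be computed.

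In this paper we prove a reduction formula, (\ref{main}) below, for the continuum determinant itself. It holds for all complex $\mu$ and all smooth gauge fields, of any strength, time dependence and instanton number, and every factor in it is determined. The idea is to replace the Dirac Hamiltonian by a self-adjoint operator, bounded below, which propagates only the solutions that decay in Euclidean time. We then derive the low temperature expression (\ref{lowT}) with a uniform error bound, and show in (\ref{lattice}) that the $\mu$-dependence of our formula is the continuum limit of that of Wilson fermions.

Space is taken to be a cubic torus of side $\ell$ and volume $V$. The gauge field is a smooth unitary connection on any Hermitian bundle of rank $N_c$ over spacetime. A quark of mass $m>0$, antiperiodic in Euclidean time, contributes to the partition function the determinant of
\begin{equation}
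D_A(\mu)=\gamma_\alpha\nabla_\alpha+m-\mu\gamma_4,\qquad \nabla_\alpha=\partial_\alpha+A_\alpha .
\end{equation}
We define it by $\det_\zeta D=e^{-\zeta_D'(0)}$ with $\zeta_D(s)=\Tr D^{-s}$, placing the cut along the negative real axis. Only finitely many eigenvalues lie in a narrow sector around the cut, and moving the cut past them does not change the determinant. The result is an entire function of $\mu$.

We unroll the time circle and pass to the gauge $A_4=0$. Let $W$ be the Hilbert space of two-component spinor fields on the spatial torus, and let $B(\tau)=-i\sigma_k\nabla_k$ be the self-adjoint spatial Dirac operator on $W$. If $g$ is the Polyakov loop matrix, then $B(\tau+\beta)=g^{-1}B(\tau)g$, and antiperiodicity reads $g\psi(\tau+\beta)=-\psi(\tau)$. Put $z=m^2$. On operators and fields, a prime will denote the time derivative and a dot the $z$-derivative. In a chiral basis
\begin{equation}
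D_A(0)=\begin{pmatrix} m&-Q^*\\ Q&m\end{pmatrix},\qquad Q=\partial_\tau+B,\qquad
L:=Q^*Q+z=-\partial_\tau^2+\omega^2-\E .
\label{chiral}
\end{equation}
Here $\omega=(B^2+z)^{1/2}$ is the instantaneous energy, and $\E=B'=\sigma_k\E_k$ with $\E_k=-iF_{4k}$ the Hermitian electric field. We write $\nu$ for the index of $Q$ on the four-torus. For $SU(N_c)$ it is the instanton number, up to a sign convention. We also set
\begin{equation}
\epsilon=\sup_\tau\|\E\|,\qquad b=\sup_\tau\|B^2+\nabla_k\nabla_k\|,\qquad
\eta=\frac{\epsilon+b/2}{m},\qquad I(A)=\int d^4x\;\tr\E_k\E_k ,
\end{equation}
where $b$ measures the magnetic field and the last trace is over colour.

For $A=0$ the familiar Matsubara result is, with $E_p=(p^2+z)^{1/2}$ and $p\in(2\pi/\ell){\mathbb Z}^3$,
\begin{equation}
\prod_p\big[e^{\beta E_p}(1+e^{-\beta(E_p-\mu)})(1+e^{-\beta(E_p+\mu)})\big]^{2N_c}.
\label{free}
\end{equation}
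Only the first factor in the bracket needs regularising. To keep this structure in a general background we need a substitute for $E_p$. We will prove the following.

{\em There is exactly one smooth family $R(\tau)$ of self-adjoint first order pseudodifferential operators on $W$, with principal symbol $|p|$, such that
\begin{equation}
R^2-R'=\omega^2-\E,\qquad R\ge B .
\label{riccati}
\end{equation}
It satisfies $R(\tau+\beta)=g^{-1}R(\tau)g$ and}
\begin{equation}
\|R(\tau)-\omega(\tau)\|\le\epsilon/m .
\label{close}
\end{equation}

For $t\ge\tau$ let $U(t,\tau)$ solve the parabolic equation $\partial_tU=-R(t)U$ with $U(\tau,\tau)=1$. Define the transfer operator and the sea energy by
\begin{gather}
T_A=g\,U(\beta,0),\qquad -\beta E_{sea}(A)=\frac{d}{ds}\Big|_{s=0}c(s)\Sigma(s),\label{defs}\\
\Sigma(s)=\int_0^\beta\Tr\big(R\,\omega^{-2s}\big)\,d\tau,\qquad
c(s)=-\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(s)}=s+O(s^2).\nonumber
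\end{gather}
The trace converges for $\re s>2$, and we will see that $c\Sigma$ continues to a function regular at $s=0$. Thus $E_{sea}$ is a regularised time average of $-\Tr R$. Our main result is:

{\em The operator $T_A$ is trace class on $W$, and for all complex $\mu$
\begin{equation}
{\det}_\zeta D_A(\mu)=C(A)\,e^{-\beta E_{sea}(A)}\,
\det\big(1+e^{\beta\mu}T_A\big)\,\det\big(1+e^{-\beta\mu}T_A^*\big),
\label{main}
\end{equation}
where the determinants on the right are Fredholm determinants and}
\begin{equation}
C(A)=m^{-\nu}\exp\Big(\nu-\frac{N_c\beta Vm^4}{6\pi^2}-\frac{5\,I(A)}{72\pi^2}\Big).
\label{local}
\end{equation}
For $A=0$ we have $R=\omega$, and (\ref{main}) is the regularised form of (\ref{free}).

We begin by constructing $R$ as a Dirichlet-to-Neumann operator. Fix $\tau$ and a smooth $f\in W$, and minimise
\[
q(v)=\int_\tau^\infty\big(\|Qv\|^2+z\|v\|^2\big)\,dt
\]
over smooth $v$ with $v(\tau)=f$. If $q(v)$ is finite, cutting $v$ off slowly at large $t$ approximates it in the norm $q^{1/2}$. The unique minimiser is therefore $u=v-L_D^{-1}Lv$, where $v$ is any compactly supported competitor and $L_D\ge z$ is the Dirichlet realisation of $L$ on the half-cylinder. It solves $Lu=0$ and is smooth by elliptic regularity. Set $R(\tau)f=-u'(\tau)$. Integration by parts gives
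\begin{equation}
\la f,(R-B)f\ra=q(u)=\min q ,
\label{var}
\end{equation}
so $R$ is symmetric and $R\ge B$. Uniqueness of the minimiser gives $R(\tau+\beta)=g^{-1}R(\tau)g$, and also $u'(t)=-R(t)u(t)$ for all $t\ge\tau$. If the half-cylinder is translated to $t\ge0$, a change of $\tau$ alters $Q$ by a bounded multiplication operator depending smoothly on $\tau$. Hence $R(\tau)f$ is smooth in $\tau$. Differentiating $u'=-Ru$ and using $Lu=0$ at $t=\tau$ yields the equation in (\ref{riccati}).

Next we find the symbol of $R$ by the usual factorisation method \cite{LU}, keeping track of the mass. Fix any $z_0>0$. Let $\Psi^d$ be the class of classical pseudodifferential operators on $W$ of order $d$ with parameter $z\ge z_0$ \cite{Shubin}. Their symbols are $O(E_p^d)$, each $p$-derivative gains a factor $E_p^{-1}$, and each $z$-derivative gains $E_p^{-2}$. The same bounds hold after differentiation in $x$ and $\tau$, locally uniformly in $\tau$. The powers $\omega^w$ form a holomorphic family of order $w$ with scalar principal symbol $E_p^w$. This symbol is independent of $\tau$, and $(\omega^2)'=\{B,\E\}$ has principal symbol $2p_k\E_k$. So $(\omega^w)'$ has order $w-1$ and principal symbol $wE_p^{w-2}p_k\E_k$. We claim that
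\begin{equation}
X:=R-\omega\in\Psi^{-1},\qquad\mbox{with principal symbol}\quad
\frac1{2E_p}\Big(\frac{p_k\E_k}{E_p}-\sigma_k\E_k\Big).
\label{symbol}
\end{equation}

For a symmetric trial operator $\tilde R$ let $\rho=\tilde R^2-\tilde R'-\omega^2+\E$. The choice $\tilde R=\omega$ has $\rho=\E-\omega'\in\Psi^0$. If $\rho\in\Psi^{-k}$, adding $-\frac14\{\omega^{-1},\rho\}$ to $\tilde R$ makes the new error lie in $\Psi^{-k-1}$. The first correction has the symbol in (\ref{symbol}). Asymptotic summation produces a symmetric $\tilde R$ with $\rho\in\Psi^{-\infty}$ and
\[
L=(-\partial_t+\tilde R)(\partial_t+\tilde R)-\rho .
\]
Let $\tilde U$ be the evolution generated by $-\tilde R$. Its solutions obey, for every real $k$ and uniformly in $z$,
\[
\partial_t\|\omega^kv\|^2\le-2\|\omega^{k+1/2}v\|^2+\mathrm{const}\,\|\omega^kv\|^2 .
\]
So $\tilde U(t,\tau)$ is bounded in each of these norms, and it belongs to $\Psi^{-\infty}$ when $t-\tau$ is bounded away from zero. Derivatives in $z$ are handled by Duhamel's formula. Take $v=\chi(t-\tau)\tilde U(t,\tau)f$, where $\chi$ has compact support and equals $1$ near $0$. Then $Lv=-\rho v-[\partial_t^2,\chi]\tilde Uf$, so the map $f\mapsto Lv$ has a smooth kernel which decreases rapidly in $z$, together with all its derivatives. Now $(R-\tilde R)f=\partial_tL_D^{-1}Lv|_{t=\tau}$. We have $\|L_D^{-1}\|\le1/z$, and the elliptic estimates at the boundary cost only powers of $z$. Hence $R-\tilde R\in\Psi^{-\infty}$, which proves (\ref{symbol}). In particular $R$ is self-adjoint on the domain of $\omega$, and $U(t,\tau)$ exists and is smoothing for $t>\tau$.

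Uniqueness and the bound (\ref{close}) come from a comparison argument. Let $\phi(t)$ be a smooth self-adjoint pseudodifferential family such that $B+\phi$ has principal symbol $|p|$. For smooth $v$,
\begin{equation}
\|Qv\|^2+z\|v\|^2+\partial_t\la v,\phi v\ra=\|(Q+\phi)v\|^2+\la v,\Delta(\phi)v\ra,
\qquad\Delta(\phi)=z+\phi'-\{B,\phi\}-\phi^2 .
\label{square}
\end{equation}
If $\Delta(\phi)\ge0$, integrate (\ref{square}) for compactly supported $v$. By (\ref{var}) this gives $R-B\ge\phi$. If instead $\Delta(\phi)\le0$ and $\phi\ge0$, take $v$ to solve $(Q+\phi)v=0$. Then $q(v)\le\la f,\phi f\ra$, so $R-B\le\phi$. The conditions (\ref{riccati}) for $B+\phi$ say exactly that $\Delta(\phi)=0$ and $\phi\ge0$, and uniqueness follows.

Now take $\phi_y=((B+y)^2+z)^{1/2}-(B+y)>0$ with $y$ real. It satisfies $z\phi_y^{-1}-\phi_y=2(B+y)$, whence $\Delta(\phi_y)=\phi_y'+2y\phi_y$. Differentiate the first relation and take matrix elements in an eigenbasis of $B$. Writing the eigenvalues of $\phi_y$ as $me^{2\theta_i}$, we get
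\[
\big(\phi_y^{-1/2}\phi_y'\,\phi_y^{-1/2}\big)_{ij}=-\frac{\E_{ij}}{m\cosh(\theta_i+\theta_j)}
=-\frac1m\int_{-\infty}^\infty\frac{e^{ik\theta_i}\,\E_{ij}\,e^{ik\theta_j}}{2\cosh(\pi k/2)}\,dk .
\]
The integral is a probability average of operators of norm at most $\epsilon$. Therefore $\pm\phi_y'\le(\epsilon/m)\phi_y$, and the comparison argument gives
\[
\phi_{\epsilon/2m}\le R-B\le\phi_{-\epsilon/2m}.
\]
Since $\phi_0=\omega-B$ and $\|\phi_y-\phi_0\|\le2|y|$, this proves (\ref{close}).

We turn to the transfer operator. Let $\omega_1\le\omega_2\le\cdots$ be the eigenvalues of $\omega$. For independent solutions $u_1,\dots,u_k$ of $u'=-Ru$, the logarithmic derivative of $\|u_1\wedge\cdots\wedge u_k\|$ is minus the trace of $R$ compressed to their span. By (\ref{close}), the product of the $k$ largest singular values of $U(t,\tau)$ is thus at most $\exp[-\int_\tau^t\sum_{j\le k}(\omega_j-\epsilon/m)]$. Majorisation \cite{Simon} and Jensen's inequality give, for $r>0$ and $x=r(t-\tau)$,
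\[
\Tr|U(t,\tau)|^r\le\frac{e^{x\epsilon/m}}{t-\tau}\int_\tau^t\Tr e^{-x\omega(t_1)}\,dt_1 .
\]
By min-max, $\omega_j+b/2m$ is at least the $j$th eigenvalue of $(z-\nabla_k\nabla_k)^{1/2}$. The diamagnetic inequality \cite{HSU} bounds the heat trace of $-\nabla_k\nabla_k$ by the free one, and $e^{-x\sqrt\lambda}$ is a positive superposition of decaying exponentials in $\lambda$. Consequently
\begin{equation}
\Tr|U(t,\tau)|^r\le\Theta\big(r(t-\tau)\big),\qquad
\Theta(x):=2N_c\sum_pe^{-x(E_p-\eta)}\le2N_c\,e^{x\eta}(1+\ell/x)^3 .
\label{schatten}
\end{equation}
The last step uses $E_p\ge(|p_1|+|p_2|+|p_3|)/\sqrt3$. In particular $T_A$ is trace class, and its trace norm tends to zero as $m\to\infty$.

Write the nonzero eigenvalues of $T_A$, with algebraic multiplicity, as $e^{-\beta\lambda_j}$. We call the $\lambda_j$, defined modulo $2\pi i/\beta$, the quasi-energies. {\em At every temperature they satisfy}
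\begin{equation}
\re\lambda_j\ge m,\qquad\sum_je^{-x\,\re\lambda_j}\le\Theta(x)\quad\mbox{for all }x>0 .
\label{quasi}
\end{equation}
The second bound is an equality for $A=0$. It follows from (\ref{schatten}) with $r=x/\beta$ and Weyl's inequality between eigenvalues and singular values. For the first, let $u(t)=U(t,0)f$ and $J(t)=\la u,(R-B)u\ra=-\la u,Qu\ra$. By (\ref{var}), $J(0)>0$ for $f\ne0$, and $J'=-\|Qu\|^2-z\|u\|^2\le-2mJ$. If $f$ is an eigenvector of $T_A$, then $J(\beta)=e^{-2\beta\re\lambda_j}J(0)$, and the bound follows.

We can now prove (\ref{main}). Both sides are entire in $\mu$, so it suffices to treat imaginary $\mu$. Conjugation by $e^{\mu\tau}$ then removes $\mu$ from the operator and changes the boundary condition to $G\psi(\tau+\beta)=\psi(\tau)$, with $G=-e^{\beta\mu}g$ unitary. We take $Q$ and $L$ with this boundary condition; the index is still $\nu$. Following the strategy of \cite{Friedlander,BFK92}, we show that
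\begin{equation}
\Phi(z)=\log{\det}_\zeta L+\beta E_{sea}-\log\big|\det(1+e^{\beta\mu}T_A)\big|^2
\label{Phi}
\end{equation}
is a polynomial in $z$, and then compute it at large $z$. The last step will be to pass from $L$ to $D_A(\mu)$.

Put $M(\tau)=G\,U(\tau+\beta,\tau)$ and $Y=M(1-M)^{-1}$, so that $M(0)=-e^{\beta\mu}T_A$. The inverse exists by (\ref{quasi}), which holds for any choice of the origin of time. Duhamel's formula reads
\[
\dot U(t,\tau)=-\int_\tau^tU(t,t_1)\dot R(t_1)U(t_1,\tau)\,dt_1 .
\]
Together with (\ref{schatten}) it shows that $M$ and $Y$ are smooth in $z$ in trace norm. Using $GU(t+\beta,\tau+\beta)=U(t,\tau)G$ and cyclicity of the trace, it also gives
\begin{equation}
\partial_z\log\det(1-M(0))=\int_0^\beta\Tr(\dot RY)\,d\tau .
\label{dfred}
\end{equation}
By (\ref{riccati}), $L=P^*P$ with $P=\partial_t+R$. Differentiation in $t$ verifies that
\[
(P^{-1}F)(t)=\int_{t-\beta}^tk(t,\tau)F(\tau)\,d\tau,\qquad k(t,\tau)=U(t,\tau)\big(1+Y(\tau)\big).
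\]
The operator-valued kernel of $L^{-1}$ and its $z$-derivatives are therefore weakly continuous in the two times, and the kernel equals $\int_{t-\beta}^tkk^*d\tau$ on the diagonal.

After two $z$-derivatives this integral converges in trace norm. To see this, write $\|\cdot\|_r$ for Schatten norms. Since $\dot R\in\Psi^{-1}$ and $\ddot R\in\Psi^{-3}$, both $\|\dot R\|_4$ and $\|\ddot R\|_2$ are finite. By (\ref{schatten}), $\|U\|_r=O((t-\tau)^{-3/r})$. One of the two evolutions in Duhamel's formula spans at least half the interval, so $\|\dot U\|_2=O((t-\tau)^{1/4})$. A second differentiation gives $\|\ddot U\|_2=O(t-\tau)$. Hence $\|\partial_z^2(UU^*)\|_1=O((t-\tau)^{-1/2})$, which is integrable. The terms containing $Y$ are bounded in trace norm.

The operator $\partial_z^2L^{-1}=2L^{-3}$ has order $-6$ in four dimensions, so its trace is the integral of its continuous kernel over the diagonal. We may now cycle the trace and, using periodicity, exchange the time integrals:
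\begin{equation}
\partial_z^3\log{\det}_\zeta L=2\,\Tr L^{-3}
=\int_0^\beta d\tau\;\Tr\partial_z^2\int_\tau^{\tau+\beta}k^*k\,dt .
\label{third}
\end{equation}
The inner integral can be done exactly. The $z$-derivative of (\ref{riccati}) is $\{R,\dot R\}-\dot R'=1$, which says that $U^*U=-\partial_t(U^*\dot RU)$. Therefore
\begin{equation}
\int_\tau^{\tau+\beta}k^*k\,dt=(1+Y^*)(\dot R-M^*\dot RM)(1+Y)=\dot R+\dot RY+Y^*\dot R .
\label{key}
\end{equation}
By (\ref{dfred}), the last two terms contribute $\partial_z^3\log|\det(1-M(0))|^2$ to (\ref{third}). The first contributes $\int_0^\beta\Tr\partial_z^3R\,d\tau$. This equals $-\beta\,\partial_z^3E_{sea}$, because $\partial_z^3(R\omega^{-2s})$ has order $-5-2s$ and so is a holomorphic trace class family near $s=0$. (The continuation of $c\Sigma$, and its smoothness in $z$, are displayed in (\ref{cSigma}) below.) Thus $\partial_z^3\Phi=0$.

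It remains to find $\Phi$ at large $z$. The zeroth order terms of the Laplace type operators $Q^*Q$ and $B^2$ are traceless, so the heat expansions \cite{Gilkey} take the form
\begin{equation}
\Tr e^{-tQ^*Q}=\frac{h_0}{t^2}+h_2+O(t),\qquad
H(t):=\frac1{\sqrt{4\pi t}}\int_0^\beta\Tr e^{-tB^2}d\tau=\frac{h_0}{t^2}+\tilde h_2+O(t),
\label{heat}
\end{equation}
with the same leading coefficient $h_0=N_c\beta V/8\pi^2$. The first expansion gives
\begin{equation}
\log{\det}_\zeta L=h_0z^2\big(\tfrac12\log z-\tfrac34\big)+h_2\log z+o(1).
\label{asL}
\end{equation}

For $\Sigma$, the Riccati equation spares us the subleading symbols of $X$. Write it as $\{\omega,X\}=X'+\omega'-\E-X^2$, multiply by $\omega^{-1-2s}$ with $\re s$ large, take the trace, and integrate over a period. The $\omega'$ term is a total derivative. The $X'$ term can be integrated by parts. For the $\E$ term we use $\int_0^\beta\Tr(B'f(B))\,d\tau=\nu\int_{\mathbb R}f$, valid for sufficiently fast decaying $f$, which expresses the equality of index and spectral flow \cite{APS}. This gives
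\begin{equation}
\Sigma(s)=\int_0^\beta\Tr\omega^{1-2s}d\tau-\frac\nu2\int_{\mathbb R}\frac{d\lambda}{(\lambda^2+z)^{s+1/2}}
-\frac12\int_0^\beta\Tr\big[X^2\omega^{-1-2s}+X(\omega^{-1-2s})'\big]d\tau .
\label{Sigma}
\end{equation}
The operator in square brackets has order $-3-2s$. By (\ref{symbol}), the spin and colour trace of its principal symbol, averaged over the direction of $p$, is
\[
\tr\E_k\E_k\,\Big[\tfrac12E_p^{-3-2s}-\big(\tfrac12+2s\big)\tfrac13p^2E_p^{-5-2s}\Big].
\]
The rest has order $-4-2s$, so its trace is holomorphic for $\re s>-\frac12$ and is $O(1/m)$ at $s=0$. The momentum integrals are
\[
\int\frac{d^3p}{(2\pi)^3}E_p^{-3-2s}=(3+2s)\int\frac{d^3p}{(2\pi)^3}\frac{p^2}{3}E_p^{-5-2s}
=\frac{z^{-s}\,\Gamma(s)}{(4\pi)^{3/2}\,\Gamma(s+\frac32)} .
\]
Multiplying (\ref{Sigma}) by $c(s)$ we obtain
\begin{equation}
c(s)\Sigma(s)=-\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tz}H(t)\,dt-\frac{\nu\,z^{-s}}{2(1-2s)}
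-\frac{(1-s)\,z^{-s}\,I(A)}{8\pi^2(3+2s)(1-4s^2)}+c(s)\Sigma_1(s),
\label{cSigma}
\end{equation}
with $\Sigma_1$ holomorphic near $0$ and $\Sigma_1(0)=O(1/m)$. In view of (\ref{heat}), this continues to a function regular at $s=0$ and smooth in $z$. Its derivative there is
\begin{equation}
-\beta E_{sea}=h_0z^2\big(\tfrac12\log z-\tfrac34\big)
+\Big(\tilde h_2+\frac\nu2+\frac{I(A)}{24\pi^2}\Big)\log z-\nu+\frac{5I(A)}{72\pi^2}+o(1).
\label{asE}
\end{equation}
The Fredholm determinant in (\ref{Phi}) tends to $1$ by (\ref{schatten}). So $\Phi$ is a polynomial which equals a multiple of $\log z$ plus a constant, up to $o(1)$. The logarithms must cancel, and
\begin{equation}
\Phi=\nu-\frac{5I(A)}{72\pi^2}.
\label{Phival}
\end{equation}
The cancellation requires $h_2-\tilde h_2=\nu/2+I(A)/24\pi^2$. This agrees with the standard heat coefficients and provides a check on the calculation.

Finally we pass from $L$ to $D_A(\mu)$. This involves a multiplicative anomaly of a known type \cite{CEZ}, which we compute to fix the normalisation. Let $n_+$ and $n_-$ be the dimensions of the kernels of $Q$ and $Q^*$. By (\ref{chiral}), $D_A(\mu)$ has the eigenvalue $m$ with multiplicity $n_++n_-$. Each eigenvalue $\Lambda^2>z$ of $L$ gives a further pair $\Lambda e^{\pm i\vartheta}$, with $\vartheta=\frac\pi2-\arcsin(m/\Lambda)$. Since $\nu=n_+-n_-$,
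\[
\zeta_D(s)=2\zeta_L(s/2)-\nu\,m^{-s}+2\sum\Lambda^{-s}(\cos s\vartheta-1).
\]
Expand the last term in powers of $m/\Lambda$. Every coefficient is $O(s^2)$, so only poles of $\sum\Lambda^{-s-k}$ at $s=0$ contribute to $\zeta_D'(0)$. By (\ref{heat}) these are simple and occur only for $k=2$ and $k=4$, with residues $-2zh_0$ and $2h_0$. The coefficients of $(m/\Lambda)^2$ and $(m/\Lambda)^4$ in $\vartheta^2$ are $1$ and $\frac13$. The last term therefore adds $\frac43h_0z^2$ to $\zeta_D'(0)$, and
\begin{equation}
{\det}_\zeta D_A(\mu)=m^{-\nu}e^{-4h_0m^4/3}\,{\det}_\zeta L .
\label{DL}
\end{equation}
Equations (\ref{Phi}), (\ref{Phival}) and (\ref{DL}) give (\ref{main})--(\ref{local}) for imaginary $\mu$, and hence for all $\mu$. This completes the proof.

The zeros of (\ref{main}) in $\mu$ are the eigenvalues of $\gamma_4D_A(0)$. These are therefore exactly $\lambda_j+i\pi(2n+1)/\beta$ and $-\lambda_j^*+i\pi(2n+1)/\beta$ with $n\in{\mathbb Z}$. So the $\lambda_j$ are the positive quasi-energies of \cite{Cohen,Adams}, and the formal product over them for the determinant ratio converges absolutely and is correct.

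We now relate (\ref{main}) to the lattice formulae. For this, suppose that the bundle is trivial, and return to a gauge in which $A$ is smooth and periodic. Suppose also that $\beta/\ell$ is rational, and let the spacing $a$ tend to zero through hypercubic lattices fitting the box. With the usual lattice chemical potential \cite{HK}, the Wilson operator is
\[
D_A^a(\mu)=m+\frac1a\sum_\alpha\Big(1-\frac{1-\gamma_\alpha}2S_\alpha-\frac{1+\gamma_\alpha}2S_\alpha^{-1}\Big),
\]
where $S_\alpha$ is the forward shift with parallel transport by $A$, multiplied by $e^{-a\mu}$ when $\alpha=4$. {\em Then, locally uniformly in the complex $\mu$-plane,}
\begin{equation}
f_a(\mu):=\frac{\det D_A^a(\mu)}{\det D_A^a(0)}\ \longrightarrow\
f(\mu):=\frac{\det(1+e^{\beta\mu}T_A)\det(1+e^{-\beta\mu}T_A^*)}{|\det(1+T_A)|^2}.
\label{lattice}
\end{equation}

The proof uses convergence in a Schatten norm, as in \cite{BFS}, and then removes the ultraviolet divergent terms by periodicity in $\mu$. Identify lattice fields with trigonometric polynomials whose momenta lie in the Brillouin zone, and extend lattice operators by zero. Let $G_a=D_0^a(0)^{-1}$ be the free propagator. The singular values of the free Wilson symbol at four-momentum $p$ are at least $(m^2+4p^2/\pi^2)^{1/2}$. By dominated convergence, $G_a\to D_0(0)^{-1}$ in $\|\cdot\|_5$. The same bound shows that $\|G_a\|_k^k$ is $O(a^{k-4})$ for $k<4$ and $O(|\log a|)$ for $k=4$. The operators $V_a=D_A^a(\mu)-D_0^a(0)$ are bounded uniformly in $a$, locally uniformly in $\mu$. They converge on plane waves, and hence strongly, to $\gamma_\alpha A_\alpha-\mu\gamma_4$. It follows that
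\[
K_a:=V_aG_a\ \longrightarrow\ K:=(\gamma_\alpha A_\alpha-\mu\gamma_4)D_0(0)^{-1}\qquad\mbox{in }\|\cdot\|_5 .
\]
The regularised determinant $\det_5$ is continuous in this norm and bounded on bounded sets \cite{Simon}. By Vitali's theorem, $\det_5(1+K_a)\to\det_5(1+K)$ locally uniformly in $\mu$.

By the definition of $\det_5$,
\[
\det D_A^a(\mu)=\det D_0^a(0)\,{\det}_5(1+K_a)\,e^{w_a(\mu)},\qquad w_a=-\sum_{k=1}^4\frac{\Tr(-K_a)^k}{k}.
\]
Since $\|\partial_\mu^nV_a\|=O(a^{n-1})$ for $n\ge1$, five derivatives acting on $k$ factors $V_a$ yield at least $5-k$ powers of $a$. Thus $\partial_\mu^5w_a=O(a|\log a|)$. In the continuum, $\det_\zeta D_A(\mu)$ and $\det_5(1+K)$ have the same fifth logarithmic derivative, $-4!\,\Tr(\gamma_4D_A(\mu)^{-1})^5$, by the standard variation formula \cite{BFK92}. They therefore differ by the exponential of a polynomial of degree at most four. Combining these facts,
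\[
f_a=e^{\pi_a}\tilde f_a,\qquad\tilde f_a\to f\ \mbox{ locally uniformly},
\]
where $\pi_a$ is a polynomial of degree at most four with $\pi_a(0)=0$.

On the imaginary axis $f$ is positive and has period $2\pi i/\beta$. The same holds for $f_a$: the Wilson determinant is real there by $\gamma_5$-hermiticity, nonzero because $\re D_A^a\ge m$, and periodic by gauge invariance. So the continuous logarithm of $f_a/f$ along this axis vanishes at every point $2\pi in/\beta$. Hence $\pi_a\to0$ at five distinct points, which forces all its coefficients to tend to zero. This proves (\ref{lattice}).

The formulae of \cite{NN,AW} write the Wilson determinant as $\det(1+e^{\beta\mu}{\cal R}_a)$ times a power of $e^{\beta\mu}$ and a constant, where ${\cal R}_a$ is the reduced matrix. Hurwitz's theorem applied to (\ref{lattice}) gives: {\em the eigenvalues of ${\cal R}_a$ which do not escape to $0$ or $\infty$ converge, with multiplicity, to the numbers $e^{-\beta\lambda_j}$ and $e^{\beta\lambda_j^*}$, and all of these numbers arise in this way.}

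The coefficients of $e^{n\beta\mu}$ in $f_a$, which are the normalised canonical determinants, converge as well. Their limits decrease very fast with the quark number $n$. Indeed, (\ref{schatten})--(\ref{quasi}) with $x=1/(E+\eta)$ give
\begin{equation}
\#\{j:\re\lambda_j\le E\}\le6N_c\big(1+\ell(E+\eta)\big)^3 .
\label{count}
\end{equation}
Hence $\log|f(\mu)|\le\mathrm{const}\,(1+|\re\mu|^4)$. By Cauchy's estimate the $n$th coefficient of $f$ is $O(e^{-\kappa|n|^{4/3}})$ for some $\kappa>0$.

Consider next low temperatures. A gauge field on one time circle does not determine a field on a longer one, so a useful statement has to be uniform in the field. Let $\mu\ge0$; negative $\mu$ follows by complex conjugation. Let $\delta\ge0$ be such that $|\re\lambda_j-\mu|\ge\delta$ for all $j$. {\em Then for every $x\in(0,\beta]$,}
\begin{equation}
{\det}_\zeta D_A(\mu)=C(A)\,e^{-\beta E_{sea}(A)}\,(1+\xi)\prod_{\re\lambda_j<\mu}e^{\beta(\mu-\lambda_j)},\qquad
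|\xi|\le\exp\big(2e^{x\mu}\Theta(x)\,e^{-(\beta-x)\delta}\big)-1 .
\label{lowT}
\end{equation}
To prove this, write the Fredholm determinants in (\ref{main}) as products over eigenvalues, and extract $e^{\beta(\mu-\lambda_j)}$ from each quark factor with $\re\lambda_j<\mu$. For each $j$ two factors of the form $1+w$ remain, both with
\[
|w|\le e^{-\beta|\re\lambda_j-\mu|}\le e^{-(\beta-x)\delta}\,e^{x\mu}\,e^{-x\re\lambda_j}.
\]
Summing with (\ref{quasi}) gives the bound on $\xi$.

The function $\Theta$ does not involve $\beta$, and it involves $A$ only through $\eta$. At fixed $\delta>0$ the relative error is therefore $O(e^{-\beta\delta})$, uniformly over all gauge fields with a given bound on the field strength. For $\mu<m$ one can always take $\delta=m-\mu$, and the product is then empty.

Equation (\ref{lowT}) has the shape of the low temperature expression in \cite{Adams}, with one essential difference. There the sea energy is the sum of the negative quasi-energies. In the continuum no regularisation of that sum can work in general, because {\em there are smooth periodic $SU(N_c)$ gauge fields with no quasi-energies at all.} Let ${\bf n}$ be a traceless diagonal matrix with nonzero integer entries, such as $\mathrm{diag}(1,1,-2)$, and take
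\[
A_1=\frac{2\pi i\tau\,{\bf n}}{\beta\ell},\qquad A_2=A_3=A_4=0,\qquad g=e^{2\pi ix_1{\bf n}/\ell}.
\]
Since $SU(N_c)$ is simply connected, $g$ is contractible, so this field is gauge equivalent to a periodic one. Translations in $x_1$ commute with $B$, and hence with $U$. On each colour component they multiply $g$ by an arbitrary phase. The spectrum of the compact operator $T_A$ is thus invariant under all rotations about the origin, and so consists of $0$ alone. By (\ref{main}) the determinant is exactly independent of $\mu$. This is an $SU(N_c)$ version of an effect known for imaginary electric fields in electrodynamics \cite{EM}.

The determinant nevertheless depends on ${\bf n}$. This is seen from (\ref{asL}) and (\ref{DL}), since here $h_2=I(A)/24\pi^2$ is proportional to $\tr{\bf n}^2$. The trace of $R$ in (\ref{defs}) thus carries information which the quasi-energies do not. The example also shows that the gauge field independence at large $\mu$, deduced formally in \cite{Adams} from $\det{\cal U}_A(\beta)=1$, fails for the continuum determinant.

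All our results concern a fixed smooth background in a finite box, and (\ref{lattice}) concerns only the $\mu$-dependence of the lattice determinant. They do not by themselves explain the cancellations among gauge fields needed for the baryon Silver Blaze property. They do show where in the continuum weight these cancellations must arise. The factor $C(A)e^{-\beta E_{sea}(A)}$ is positive and independent of $\mu$, and it is unchanged when $g$ is multiplied by an element of the centre. The phase of the determinant, its dependence on $\mu$ and its breaking of centre symmetry are all carried by $T_A$. A natural next step is to replace the supremum norms in (\ref{close}) and (\ref{quasi}) by integral norms of the field strength, which would be better suited to averaging with the Yang--Mills action.

\end{document}
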